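# Convergent density expansion in multiple scattering theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The averaged scattering matrix of an infinite random system of identical point scatterers is constructed at real frequency, with all recurrent scattering paths included. The positions are independent or have exponentially decaying determinantal correlations. We prove that the density series of the mass operator converges when $n|t|/\omega^2$ is below a constant, where $n$ is the density, $t$ the scattering amplitude and $\omega$ the frequency. The averaged Green function then has an isolated pole, which determines the extinction length with a controlled error at every order. The results hold for all absorbing point scatterers, and for lossless ones with $\operatorname{Re}t\le0$, including exact resonance.

## I. INTRODUCTION

The coherent part of a wave crossing a cloud of particles is refracted and attenuated as if the cloud were a uniform lossy medium. Both effects are contained in the averaged Green function. For scalar waves of unit speed it reads

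$$G(k,\omega)=\frac1{k^2-\omega^2-\Sigma(k,\omega)}, \tag{1}$$

and its pole $k=K$ gives the extinction length $\ell_{ex}=1/\operatorname{Im}K$. The mass operator $\Sigma$ is usually sought as a series in the density $n$. For isotropic scatterers of amplitude $t$, the first term is Foldy's leading approximation $\Sigma=nt$ [1]. The resulting wave number $(\omega^2+nt)^{1/2}$ identifies the natural expansion parameter, $\varepsilon=n|t|/\omega^2$.

Lax's quasicrystalline approximation [2] adds pair correlations and has been expanded to fourth order in $n$ [3], but it omits returns of the wave to a scatterer. Podolsky and Lisyansky [4] stressed that paths with returns vastly outnumber the others, and proposed to include them by treating successive jumps as independent. Returns within a pair have been summed exactly [5–7], and this second-order theory remains the one in current use [8]. None of these calculations bounds the omitted terms. Even the existence of a power series is not evident, since the density expansion of transport coefficients contains logarithms [9].

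Rigorous results are available in neighboring problems. They include a mean-field limit for point scatterers [10], convergence of the cluster series for static effective coefficients [11], and estimates for the self-consistent Born equation [12]. For stationary random Schrödinger operators, a resonance pole describing the averaged wave was conjectured in Ref. [13]. We know of no proof that the density series of the true mass operator converges at a real, nonzero frequency.

In this paper we give such a proof. It rests on (*i*) a complex dilation of the positions of all scatterers, which trades a real frequency for a complex frequency and a complex density, (*ii*) an expansion over trees in which recurrent paths stay resummed, and (*iii*) a third-order zero of irreducible clusters at every empty slab that the wave must cross.

Complex dilation goes back to Aguilar and Combes [14], and deformation of a disorder distribution was used at strong disorder in Ref. [15]. The tree expansion uses the forest formula of Ref. [16]. Step (*iii*) adapts Spencer's treatment of irreducible kernels in field theory [17].

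## II. LOW DENSITY EXPANSION

A scatterer at $\mathbf x_j$ responds to an incident field $\psi$ by emitting the wave $q_jD(|\mathbf x-\mathbf x_j|)$, with charge $q_j=t\psi(\mathbf x_j)$. Here

$$D(r)=\frac{e^{i\omega r}}{4\pi r},\qquad t=\frac1{\alpha-i\omega/4\pi},\qquad \operatorname{Im}\alpha\le0. \tag{2}$$

The parameter $\alpha$ is held fixed when $\omega$ varies. Real $\alpha$ describes a lossless scatterer, $\alpha=0$ a resonant one, and $\alpha=-1/(4\pi a)$ a small sound-soft sphere of radius $a$. The Fourier transform of $D$ is $D_k=(k^2-\omega^2)^{-1}$.

For a finite set $X$ of scatterers we also write $D$ for the matrix with zero diagonal and entries $D(r_{ij})$, where $r_{ij}=|\mathbf x_i-\mathbf x_j|$. The exact scattering operator of $X$ is $\Gamma_X^{-1}$, where $\Gamma_X=t^{-1}-D$.

We take the $m$-particle distribution functions to be

$$\rho_m(X)=n^m\det\Phi_X,\qquad (\Phi_X)_{ij}=e^{-\gamma r_{ij}/2}. \tag{3}$$

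This determinantal ensemble exists when the Fourier transform of $ne^{-\gamma r/2}$ lies in $[0,1]$ [18], that is, when $64\pi n\le\gamma^3$. Its pair function $g(r)=1-e^{-\gamma r}$ has an exponential correlation hole, as in Ref. [4]. Independent (Poisson) positions correspond to $\gamma=\infty$, for which $\Phi_X$ is the identity.

Let the $z$ axis point along the incident momentum. For any matrix $A$ put $A[k]=\sum_{ij}e^{-ikz_i}A_{ij}e^{ikz_j}$. For real $k$ and $0<\arg\omega<\pi/2$ we define

$$T(k,\omega)=\lim_{\Lambda\uparrow\mathbb R^3}\frac{\langle\Gamma_X^{-1}[k]\rangle}{|\Lambda|},\qquad G=D_k+D_k^2T, \tag{4}$$

where $X$ is the set of scatterers in a cube $\Lambda$. The existence of this limit is proved in Sec. III. Real frequencies are approached after the limit has been taken.

We identify a vector of charges with the measure $q=\sum_jq_j\delta_{\mathbf x_j}$. Its Sobolev norm is given by $\|q\|_{-2}^2=(2\pi)^{-3}\int|\hat q|^2(1+p^2)^{-2}d^3p$. The function $\operatorname{Im}D(r)$ is continuous, equals $\operatorname{Re}\omega/4\pi$ at $r=0$, and has Fourier transform $\operatorname{Im}(\omega^2)/|p^2-\omega^2|^2$. Hence

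$$-\operatorname{Im}(q,\Gamma_Xq)=-\operatorname{Im}\alpha\sum_j|q_j|^2+\operatorname{Im}(\omega^2)\int\frac{|\hat q(\mathbf p)|^2}{|p^2-\omega^2|^2}\frac{d^3p}{(2\pi)^3}. \tag{5}$$

In particular, $\Gamma_X$ is invertible throughout the quadrant $0<\arg\omega<\pi/2$.

Now take $q=\Gamma_X^{-1}e^{ikz}$. Cutting off the plane wave smoothly outside $\Lambda$, we obtain from Eq. (5)

$$c\|q\|_{-2}^2\le|(q,e^{ikz})|\le C|\Lambda|^{1/2}\|q\|_{-2}.$$

Thus $|\Gamma_X^{-1}[k]|\le C|\Lambda|$. The finite-volume ratios in Eq. (4) are therefore holomorphic in the quadrant and locally bounded there, uniformly in large $\Lambda$.

To separate the powers of $n$ we use the standard cluster decomposition [19]. Extending all matrices by zero, we set

$$U_X=\sum_{Z\subset X}(-1)^{|X\setminus Z|}\Gamma_Z^{-1},\qquad W_X=(\det\Phi_X)\,U_X. \tag{6}$$

Then $\Gamma_X^{-1}=\sum_{Y\subset X}U_Y$, and $U_X$ resums the paths that visit every point of $X$ at least once. The irreducible part $V_X$ is defined by either of the mutually inverse relations

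$$W_X=\sum V_{Y_1}DV_{Y_2}\cdots DV_{Y_l},\qquad V_X=\sum(-1)^{l-1}W_{Y_1}DW_{Y_2}\cdots DW_{Y_l}. \tag{7}$$

Both sums run over ordered partitions of $X$ into any number $l$ of nonempty sets. For $X=\{0,\mathbf x_2,\dots,\mathbf x_m\}$ put

$$T_m=\frac1{m!}\int W_X[k]\,d\mathbf x_2\cdots d\mathbf x_m,\qquad \Sigma_m=\frac1{m!}\int V_X[k]\,d\mathbf x_2\cdots d\mathbf x_m. \tag{8}$$

Suppose that the terms of Eq. (7) are absolutely integrable. Integration over the relative translations of the sets $Y_1,\dots,Y_l$ then replaces each connecting $D$ by $D_k$. The series $T=\sum T_mn^m$ and $\Sigma=\sum\Sigma_mn^m$ consequently obey

$$T=\Sigma+\Sigma D_kT, \tag{9}$$

which is equivalent to Eq. (1).

The first coefficient is $\Sigma_1=t$. Inverting a $2\times2$ matrix gives the known pair term [5–7],

$$\Sigma_2=-\frac{t^2}{k^2-(\omega+i\gamma)^2}+4\pi\int_0^\infty g(r)\,\frac{t^3D^2}{1-t^2D^2}\left[1+tD\,\frac{\sin kr}{kr}\right]r^2dr. \tag{10}$$

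For point scatterers and our $g(r)$, the scattering matrix of Ref. [4] corresponds to

$$\Sigma=nt\left[1+\frac{nt}{k^2-(\omega+i\gamma)^2}\right]^{-1}.$$

This reproduces the first term of Eq. (10) but lacks the integral. The reason is that a continuous distribution of independent jumps gives zero weight to an exact return.

Two obstacles stand in the way of using Eq. (8). The number of terms grows factorially with $m$, and at real $\omega$ even the integral in Eq. (10) is not absolutely convergent.

## III. AVERAGING OVER COMPLEX POSITIONS

A change of the unit of length gives, for $\lambda>0$,

$$\Sigma_m(k;\omega,\alpha,\gamma)=\lambda^{3m-2}\,\Sigma_m(\lambda k;\lambda\omega,\lambda\alpha,\lambda\gamma), \tag{11}$$

and the same relation for $T_m$. We shall continue this relation to complex $\lambda$, chosen so that $\lambda\omega$ is a fixed complex frequency.

Fix $0<\theta\le\pi/4$ and $2<\nu<3$, and put $\kappa=\sin\theta$ and $\eta=(3-\nu)\kappa/3$. From now on, constants depend only on $\theta$ and $\nu$. We first estimate the integrals (8) for

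$$\omega=e^{i\theta},\quad \operatorname{Im}\alpha\le0,\quad|\arg\gamma|\le\frac\pi3,\quad|k|\le3,\quad|\operatorname{Im}k|\le\min(3\kappa,\kappa+\operatorname{Re}\gamma)-3\eta, \tag{12}$$

with $\gamma=\infty$ allowed. Let $\delta=-\operatorname{Im}\alpha$ and $\tau=\min(1,1/\delta)$, and fix a set $X$ of $m$ distinct points.

*Norms.* We split a charge vector into cells, $q=\sum_vq_v$, and use the Hilbert norm $\|q\|^2=\sum_v|q_v|^2$. There are two cases.

- If $\delta\ge1$, each cell is a single point $j$, and $|q_v|=\delta^{1/2}|q_j|$. We put $\beta=1$.
- If $\delta<1$, we take a smooth lattice-periodic partition of unity $\chi_v$ with supports of diameter at most $1/2$. We put $q_v=\chi_vq$, $|q_v|=\|\chi_vq\|_{-2}$ and $\beta=2$.

In both cases each point belongs to a bounded number of cells, and Eq. (5) gives

$$-\operatorname{Im}(q,\Gamma_Xq)\ge c_0\|q\|^2. \tag{13}$$

In the second case we have used $\sum_v\|\chi_vq\|_{-2}^2\le C\|q\|_{-2}^2$. This is dual to the bounded-overlap inequality $\|\sum_v\chi_vf_v\|_{H^2}^2\le C\sum_v\|f_v\|_{H^2}^2$.

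Fields on the scatterers are given the dual norm. Matrix norms refer to these two spaces: $\Gamma$ and $D$ map charges to fields, while $U$, $W$ and $V$ map fields to charges.

Let $q$ and $q'$ be carried by disjoint sets $Y$ and $Y'$. Let $d$ be the distance between the points of $Y$ in cell $v$ and the points of $Y'$ in cell $v'$. Then

$$|(q_v,Dq'_{v'})|\le C\tau(1+d^{-\beta})e^{-\kappa d}\,|q_v|\,|q'_{v'}|, \tag{14}$$

with an additional factor $|Y||Y'|$ if $\delta<1$ and $d\le1$.

For $\delta\ge1$ this is immediate. For $\delta<1$, put $d_1=\min(d,1)$ and multiply $D(|\mathbf x-\mathbf y|)$ by smooth cutoffs to the $d_1/3$-neighborhoods of the two sets of points. The coupling is bounded by the $L^2$ norm of $(1-\Delta_x)(1-\Delta_y)$ applied to this product. That function is at most $Cd_1^{-5}e^{-\kappa d}$. Its support has volume at most $C$, and also at most $C|Y||Y'|d_1^6$. This proves Eq. (14).

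*Deformation across gaps.* Order the points by their $z$ coordinates. An interval of length $\Delta_a>1$ between consecutive coordinates is called a gap, and its midpoint is denoted by $y_a$. Define

$$b=\max\{0,\ \min(\kappa,\tfrac12\operatorname{Re}\gamma)-\eta\},\qquad N_a=1+\sum_je^{-\eta|z_j-y_a|},\qquad R_a=\frac{e^{b\Delta_a}}{MN_a},$$

where $M\ge2$ is a constant to be chosen. There are fewer than $m$ gaps, and their midpoints are more than a unit apart. Hence $\sum_aN_a\le Cm$ and

$$\prod_a(MN_a)\le C^m. \tag{15}$$

Call a gap *wide* if $R_a>1$. The wide gaps divide $X$ into *blocks*, and each cell lies within one block.

To each wide gap attach a complex variable $s_a$ with $|s_a|\le R_a$. Multiply the $(i,j)$ entries of both $D$ and $\Phi$ by the product of the $s_a$ over the wide gaps between $i$ and $j$. Equations (6) and (7) then define $U(s)$, $W(s)$ and $V(s)$ for all subsets of $X$. The original matrices are recovered at $s=1$.

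Consider the couplings of a cell to all blocks on one side of its own block. They all cross the same adjacent wide gap $a$. By Eq. (14) and $\kappa-b\ge\eta$, their sum is at most

$$\frac C{MN_a}\sum_je^{-\eta|z_j-y_a|}\le\frac CM.$$

The Schur test bounds the interblock part of $D(s)$ by $2C/M$. Applying Eq. (13) within each block and fixing $M$ large, we obtain

$$-\operatorname{Im}(q,\Gamma_X(s)q)\ge\tfrac12c_0\|q\|^2. \tag{16}$$

The determinants are also under control. The Fourier transform of $e^{-\gamma r/2}$ is $4\pi\gamma(p^2+\gamma^2/4)^{-2}$, and $|p^2+\gamma^2/4|\ge\frac12(p^2+|\gamma|^2/4)$. Writing each block of $\Phi_Y$ as a Fourier integral of rank-one matrices shows that the block-diagonal part has trace norm at most $4|Y|$.

An interblock part is present only if $b>0$. In that case $\frac12\operatorname{Re}\gamma-b\ge\eta$, so its absolute row and column sums are at most $2/M\le1$. The total trace norm is thus at most $5|Y|$. The arithmetic–geometric mean inequality for singular values gives $|\det\Phi_Y(s)|\le5^{|Y|}$.

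*Tree bound.* For $Y\subset X$ define

$$\mathcal T(Y)=\sum_F\prod_{i\in Y}d_i!\prod_{ij\in F}w(r_{ij}),\qquad w(r)=\tau(1+r^{-\beta})e^{-(\kappa-b)r},$$

where $F$ runs over the spanning trees of $Y$ and $d_i$ is the degree of $i$. We show that

$$\|U_Y(s)\|\le C^{|Y|}\mathcal T(Y). \tag{17}$$

Divide $Y$ into *groups*. For $\delta\ge1$ these are single points. For $\delta<1$ they are the connected components of the relation $r_{ij}\le1$. The points of $Y$ in any one cell belong to the same group, so $\|q\|^2$ is additive over groups.

For each pair $e$ of groups, multiply the entries of $D(s)$ between them by a variable $\xi_e$. The forest formula [16] states that a smooth function $f(\xi)$ satisfies

$$f(1)=\sum_F\int_{[0,1]^F}du\,\Big(\prod_{e\in F}\partial_e\Big)f\big(\xi^F(u)\big).$$

Here $F$ runs over forests on the set of groups. The number $\xi^F_e(u)$ is the smallest $u$ on the path in $F$ joining the pair $e$, or zero if there is no such path. Each array $\xi^F(u)$ is a convex combination of arrays equal to one within the classes of a partition and zero between them. Only the values of $f$ near these convex combinations enter.

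Such combinations preserve Eq. (16), so the formula applies to $f=U_Y$. The alternating sum (6) vanishes whenever $Y$ splits into two uncoupled nonempty parts. Therefore only spanning trees contribute.

Expand each $\partial_e$ into derivatives with respect to the couplings of individual pairs of cells. Each resulting term specifies a forest on the cells, with degrees $d_v$. Choose a representative point of $Y$ in each cell. By Eq. (14), the coupling along an edge $vv'$ has norm at most $J_{vv'}=Cw(r_{ij})$, where $i,j$ are the representatives.

Perturb the coefficient of each such coupling within a complex disk of radius $c_0/[4J_{vv'}\max(d_v,d_{v'})]$. By the Schur test, the total perturbation has norm at most $c_0/4$. Each of the $2^{|Y|}$ inverses in Eq. (6) thus stays bounded by $4/c_0$. Cauchy's inequality bounds the derivative by

$$C^{|Y|}\prod_vd_v^{d_v}\prod J_{vv'}\le(e^2C)^{|Y|}\prod_vd_v!\prod J_{vv'}.$$

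Replace the cells by their representatives. Inside each group add a spanning tree with edges of length at most one. Such edges occur only for $\delta<1$, where $w\ge e^{-1}$ on them. The result is a spanning tree of $Y$ with $\prod d_v!\le\prod d_i!$, and each tree is obtained at most $C^{|Y|}$ times. This proves Eq. (17).

We now insert Eq. (17) and the determinant bound into the second relation (7). By Eq. (14), the link $D(s)$ between consecutive sets $Y,Y'$ has norm at most $C|Y||Y'|\sum_{i\in Y,\,j\in Y'}w(r_{ij})$. The product of the size factors is at most $4^m$. The links join the trees on $Y_1,\dots,Y_l$ into a tree on $X$. Each tree arises at most $2^m$ times, because its linking edges and the direction of the chain determine the ordered partition. Hence

$$\|W_X(s)\|,\ \|V_X(s)\|\le C^m\mathcal T(X). \tag{18}$$

*The third-order zero.* Let a wide gap $a$ cut $Y\subset X$ into nonempty parts $Y_-$ and $Y_+$. Reversing the sign of all charges on one side is equivalent to $s_a\to-s_a$. Thus $\det\Phi_Y(s)$ is even in $s_a$, while the entries of $V_Y(s)$ between the two sides are odd.

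In particular, $\det\Phi_Y=\det\Phi_{Y_-}\det\Phi_{Y_+}+O(s_a^2)$. Expanding the inverses in Eq. (6) to first order gives

$$W_Y=W_{Y_-}DW_{Y_+}+W_{Y_+}DW_{Y_-}+O(s_a^2).$$

We compare this with the first relation (7) and show, by induction on $|Y|$, that $V_Y=O(s_a^2)$. Consider the terms with $l\ge2$. Those containing a set that meets both sides are $O(s_a^2)$ by induction. Of the rest, those that change side at least twice are also $O(s_a^2)$. Those that change side exactly once add up to the two displayed products. This completes the induction.

By oddness, the entries of $V_X(s)$ across the gap are in fact $O(s_a^3)$.

Let $V_{BB'}$ be the submatrix of $V_X$ between blocks $B$ and $B'$, and let $h$ be the largest $|z_i-z_j|$ with $i\in B$, $j\in B'$. The plane wave $e^{\pm ikz}$ restricted to a block has dual norm at most $C(m\tau)^{1/2}$ times its maximum modulus there, as is seen by summing over cells. Equation (18) therefore gives

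$$|V_{BB'}(s)[k]|\le C^m\tau e^{|\operatorname{Im}k|h}\mathcal T(X)$$

throughout the polydisk.

The Schwarz lemma, applied in each variable, improves this bound at $s=1$ by the factor $\prod'R_a^{-3}$, where the product is over the wide gaps between $B$ and $B'$. Intervals that are not gaps have total length at most $m$, and gaps that are not wide satisfy $e^{b\Delta_a}\le MN_a$. Equation (15) then gives $e^{bh}\le C^m\prod'R_a$, so

$$|V_{BB'}[k]|\le C^m\tau\,e^{(|\operatorname{Im}k|-3b)h}\,\mathcal T(X).$$

Condition (12) implies $|\operatorname{Im}k|-3b\le\kappa-b-\eta$, and the right side is nonnegative. Every spanning tree has length at least $h$. Summing over the at most $m^2$ pairs of blocks, we find

$$|V_X[k]|\le(C\tau)^m\sum_F\prod_id_i!\prod_{ij\in F}(1+r_{ij}^{-\beta})e^{-\eta r_{ij}}. \tag{19}$$

For real $k$ the Schwarz lemma is not needed. The proof of Eq. (18) then gives the same bound for $W_X[k]$ and for the individual terms of the second relation (7).

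*Integration.* We take the edges of each tree as integration variables, so that each edge contributes a constant. By Cayley's formula there are $(m-2)!/\prod(d_i-1)!$ trees with given degrees. There are at most $4^m$ degree sequences, and $\prod d_i\le2^m$. Thus $\sum_F\prod d_i!\le8^mm!$, and the factorial cancels the one in Eq. (8):

$$|\Sigma_m|\le(C\tau)^m,\qquad\text{and for real }k,\quad|T_m|\le(C\tau)^m. \tag{20}$$

Taking $\tau=1$ and $\beta=2$ in Eq. (19) gives an integrable majorant independent of $k,\alpha,\gamma$. The coefficients are therefore continuous on the set (12), and holomorphic along any holomorphic family of parameters in it.

For independent positions one more power of $\tau$ is gained:

$$|\Sigma_m|\le\tau(C\tau)^m\qquad(\gamma=\infty,\ m\ge2). \tag{21}$$

Only the case $\delta\ge1$ needs proof. Replace $D(s)$ by $uD(s)$. The lowest term of $W_X$ has order $u^{m-1}$ and consists of the paths that visit each point exactly once. These are precisely the terms with $l=m$ in the first relation (7). Induction then gives $V_X=O(u^m)$ for $m\ge2$.

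Put $S=\sum_{i\ne j}(4\pi r_{ij})^{-1}$, which bounds the Euclidean operator norm of $D(s)$. Since $-\operatorname{Im}t^{-1}\ge\delta$, an inequality of the form (16) holds for $|u|\le\delta/(2S)$. In this disk, Eq. (18) holds with an additional factor $|u|^{m-1}$. The Schwarz lemma in $u$ yields $\|V_X(s)\|\le2\tau S\,C^m\mathcal T(X)$ at $u=1$. If $2\tau S\ge1$, this already follows from Eq. (18).

The remaining steps are unchanged. Each of the fewer than $m^2$ factors $r_{ij}^{-1}$ in $S$ is integrated along one edge of the tree path from $i$ to $j$, using

$$\sup_{\mathbf y}\int(1+|\mathbf x|^{-1})\,e^{-\eta|\mathbf x|}\,|\mathbf x-\mathbf y|^{-1}d\mathbf x<\infty.$$

This proves Eq. (21).

*Return to real frequency.* Let $\omega>0$ now be the physical frequency, and assume

$$\alpha=0\ \text{ or }\ -\pi\le\arg\alpha\le-2\theta,\qquad\qquad 2\omega\tan\theta\le\gamma\le\infty. \tag{22}$$

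We consider momenta in the region

$$\mathcal K=\{k:\ |k|<3\omega,\ \ |\operatorname{Im}(e^{i\theta}k)|<\nu\kappa\omega\},$$

which contains the real interval $|k|<\nu\omega$.

For a frequency $\omega'$ with $-\theta/3<\arg\omega'\le\theta$, define $\Sigma_m(k,\omega')$ by the right side of Eq. (11) with $\lambda=e^{i\theta}/\omega'$. The parameters $\lambda\alpha$ and $\lambda\gamma$ satisfy their conditions in Eq. (12). It remains to check the condition on $\lambda k$ and the convergence of the series, which we do in two regions.

First let $\omega'\ge\omega$ be real. Then $|\lambda k|<3$ and

$$|\operatorname{Im}\lambda k|<\frac{\nu\kappa\omega}{\omega'}\le(\nu-2)\kappa+\frac{2\kappa\omega}{\omega'}\le\min(3\kappa,\kappa+\operatorname{Re}\lambda\gamma)-3\eta.$$

Moreover, $\delta=-\operatorname{Im}\lambda\alpha\ge\kappa|\alpha|/\omega'$ and $|t|\ge(\omega+|\alpha|)^{-1}$. Hence

$$\tau\le\frac{2\omega'}{\kappa(\omega'+|\alpha|)},\qquad n|\lambda|^3\tau\le\frac{2\varepsilon}\kappa. \tag{23}$$

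For small $\varepsilon$, Eq. (20) shows that $\sum\Sigma_mn^m$ converges on this half-line. By continuity of $\tau$, it converges to a holomorphic function in a complex neighborhood of the half-line.

Second, let $|\omega'|$ be large, with $0\le\arg\omega'\le\theta$. Then $\lambda k$ and $n|\lambda|^3$ are small. The series again converges, and its sum is continuous up to the ray $\arg\omega'=\theta$.

On that ray $\lambda$ is real, so Eq. (11) is an ordinary change of variables. Take $k$ real. Average the identity $\Gamma_X^{-1}=\sum_{Y\subset X}U_Y$ with the distribution functions (3), and divide by $|\Lambda|$. The majorant (19) allows us to let $\Lambda\uparrow\mathbb R^3$ by dominated convergence. On the distant part of the ray, the limit (4) therefore exists, equals $\sum T_mn^m$, and satisfies Eq. (9).

The finite-volume ratios are locally bounded in the quadrant by Sec. II. Vitali's theorem now shows that the limit (4) exists and is holomorphic in the whole quadrant.

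The holomorphic function $T-\Sigma-\Sigma D_kT$ vanishes on a boundary ray of the distant sector. By the reflection principle it vanishes in that sector. By the identity theorem it also vanishes just above the half-line $\omega'\ge\omega$. This identifies the series with the physical mass operator and proves our main result.

> **Theorem.** Fix $0<\theta\le\pi/4$ and $2<\nu<3$. There are constants $c,C>0$, depending only on $\theta$ and $\nu$, with the following property. Suppose that $\omega>0$, that Eq. (22) holds, and that $64\pi n\le\gamma^3$ and $\varepsilon=n|t|/\omega^2<c$. Then, for real $k\in\mathcal K$, the infinite-volume scattering matrix (4) continues meromorphically across the real frequency axis at $\omega$. The continuation extends to all $k\in\mathcal K$ and is given by
>
> $$T=\frac{\Sigma}{1-\Sigma D_k},\qquad\Sigma(k,\omega)=\sum_{m\ge1}\Sigma_m(k,\omega)\,n^m,\qquad|\Sigma_mn^m|\le\omega^2(C\varepsilon)^m. \tag{24}$$
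>
> The series converges. Its sum is even in $k$ and holomorphic in $k$, $\omega$ and $n$. The coefficients are the absolutely convergent integrals (8), with all coordinates and distances rotated by $e^{i\theta}$.

In particular, Eq. (10) holds with the integral taken along the ray $\arg r=\theta$. Its term $t^4D^3\sin(kr)/kr$ produces a singularity of the form $(3\omega-k)\ln(3\omega-k)$. The restriction $\nu<3$ therefore cannot be relaxed to any $\nu>3$.

Every $\gamma>0$, together with every passive $\alpha$ off the positive real axis, satisfies Eq. (22) for some $\theta$. For $\alpha\le0$ and $\gamma\ge2\omega$ one can take $\theta=\pi/4$ and $\nu=5/2$, so that $c$ is an absolute constant.

## IV. EXTINCTION LENGTH

The poles of the Green function solve $k^2-\omega^2=\Sigma(k,\omega)$. The closed disks $|k\mp\omega|\le\kappa\omega$ lie in $\mathcal K$. On their boundaries and outside them, $|k^2-\omega^2|\ge\kappa\omega^2$, whereas $|\Sigma|\le C\varepsilon\omega^2$.

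After reducing $c$ if necessary, Rouché's theorem shows that $G$ has exactly two poles in $\mathcal K$. They are simple and lie at $\pm K$, with $K=\omega[1+O(\varepsilon)]$. The argument also applies to complex $n$, so $K$ is holomorphic in the disk $|nt|<c\omega^2$. Lagrange inversion gives

$$K=\omega+\sum_{l\ge1}\frac1{l!}\,\frac{d^{l-1}}{dk^{l-1}}\left[\frac{\Sigma(k,\omega)}{k+\omega}\right]^l_{k=\omega}. \tag{25}$$

By Cauchy's inequality, for $\varepsilon<c/2$ the error in truncating the density series of $K$ after order $n^m$ is at most $\omega(C\varepsilon)^{m+1}$. No logarithm of the density appears at any order. For $m=2$ we obtain

$$\frac1{\ell_{ex}}=\frac{n\operatorname{Im}t}{2\omega}+n^2\operatorname{Im}\left[\frac{\Sigma_2(\omega,\omega)}{2\omega}-\frac{t^2}{8\omega^3}\right]+O(\omega\varepsilon^3). \tag{26}$$

This supplies an error bound for the scalar pair approximation.

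Weak scatterers attenuate a wave much less than they refract it, so a bound on the relative error of $\ell_{ex}$ is also needed. Let $\sigma_{ex}=\operatorname{Im}t/\omega$ be the extinction cross section. Equation (2) gives $\sigma_{ex}\ge|t|^2/4\pi$ and $\varepsilon\le4\pi n/\omega^3$. By Eq. (24),

$$|\Sigma-nt|\le C\omega^2\varepsilon^2\le C\frac n{\omega^3}\,n\operatorname{Im}t.$$

For independent positions, Eqs. (21) and (23) improve this to $|\Sigma-nt|\le C\omega^3|t|\varepsilon^2\le C\varepsilon\,n\operatorname{Im}t$. Since $2\operatorname{Re}K\operatorname{Im}K=\operatorname{Im}\Sigma(K,\omega)$, we conclude that

$$\frac1{\ell_{ex}}=\frac{n\sigma_{ex}}2\times\begin{cases}1+O(n/\omega^3)&\text{for the correlated ensemble (3)},\\[2pt]1+O(\varepsilon)&\text{for independent positions}.\end{cases} \tag{27}$$

For independent scatterers obeying Eq. (22), smallness of $\varepsilon$ alone thus justifies the leading approximation, however many particles there are in a cubic wavelength. At resonance, $\varepsilon=1/(\omega\ell)$ with $\ell=1/(n\sigma_{ex})$. The series then converges whenever $\omega\ell$ exceeds a fixed number.

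The pole also governs the field in space. Suppose that $\operatorname{Im}K>0$, as Eq. (27) guarantees whenever its relative error is below one. Take a smoothed point source with radial Fourier transform $\chi(k/\omega)$, where $\chi$ is smooth, equals one on $[0,3/2]$ and vanishes beyond $2$. Put

$$Z=\frac{2K}{2K-\partial_k\Sigma(K,\omega)}=1+O(\varepsilon).$$

The function $G-Z/(k^2-K^2)$ is even and holomorphic in $\mathcal K$. It is bounded by $C/\omega^2$, directly outside the two disks and by the maximum principle inside them. Hence $\chi G-Z/(k^2-K^2)$ is smooth on $\mathbb R^3$, and its derivatives of order two or more are integrable uniformly in $n$. Integration by parts gives the coherent field

$$\int\chi G\,e^{i\mathbf k\cdot\mathbf r}\frac{d^3k}{(2\pi)^3}=Z\,\frac{e^{iKr}}{4\pi r}+O\big(\omega(\omega r)^{-N}\big),\qquad\omega r\ge1, \tag{28}$$

for every $N$. The constant in the remainder depends on $N$ and $\chi$, but not on the density.

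## V. CONCLUSIONS

We have shown that the density expansion of the mass operator converges at real frequency in an infinite system of point scatterers. Equation (24) contains every recurrent path and every correlation function of the ensemble (3), with no closure assumption. It yields an isolated pole of the averaged Green function and error bounds for the extinction length at all orders.

Identical lossless scatterers with $\alpha>0$ are not covered. This case includes the point model of small transparent spheres that are optically denser than the host. The obstruction is visible in Eq. (10): for $\alpha\gg\omega$ the denominator vanishes just above the real axis, near $r=1/(4\pi\alpha)$, and the rotation would cross this pole.

Any absorption in the particles removes the restriction, although $c$ then depends on $\arg\alpha$. So does Lorentzian broadening of lossless particles. By Eq. (5), $\Gamma_X^{-1}[k]$ is bounded and holomorphic in each individual $\alpha_j$ in the lower half-plane. As in the Lloyd model [20], averaging over independent Lorentzian $\alpha_j$ with center $\alpha_0$ and half-width $\alpha_1$ therefore amounts to setting $\alpha=\alpha_0-i\alpha_1$, for either sign of $\alpha_0$.

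We have not evaluated the constant $c$, and we make no claim about the localization threshold $\omega\ell\sim1$. Hard-core ensembles, vector waves and the field-field correlator also lie outside the present argument. In the correlator, the retarded and advanced Green functions would require rotations in opposite directions.
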